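\documentclass{article}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[small]{caption}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\PW}{\mathsf{PW}\langle 1\rangle}

\title{Finding Possible Winners on a Line by Eliminating Voters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider elections in which the candidates are points on a line, voters prefer nearer candidates, and the position of each voter is known only up to an interval. Shachnai, Shavitt and Wiese showed that for every $k$-truncated scoring rule with constant $k$, one can decide in time $O(n^{1+k+3k^2}m^3)$ whether a given candidate is a possible winner, where $n$ is the number of voters and $m$ the number of candidates. We give a short, self-contained proof of this theorem, with the same running time. Outcomes in which the candidate wins are encoded as walks in a graph. The voters are then eliminated one at a time, each by a single Boolean matrix product, and the answer is whether one particular arc is present at the end.
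\end{abstract}

\section{Introduction}\label{sec:intro}

In one-dimensional spatial voting, candidates and voters occupy points on an axis, and each voter ranks the candidates by their distance from her. We study the case in which the candidates' points are given, while for each voter we know only an interval that contains her point. The \emph{possible winner} problem, denoted $\PW$, asks whether the voters can be placed in their intervals so that a designated candidate obtains a highest score.

Imber et al.~\cite{imber} introduced this model and solved $\PW$ in polynomial time for several families of scoring rules, including all rules with two score values. Shachnai, Shavitt and Wiese~\cite{ssw} then proved tractability for every \emph{$k$-truncated} rule with constant $k$, that is, whenever only the first $k$ ranks earn points. Their proof translates the election into a problem called shapes scheduling, shows that the resulting jobs have a special structure, and proves that a schedule can be split around its last job. It then develops a dynamic program that divides the machines between the two sides of the split. Can the theorem be proved without this machinery?

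We show that it can (Theorem~\ref{thm:main}), by treating the scores and the voters' intervals separately. Table~\ref{tab:compare} compares the two proofs.

\begin{table}[ht]
\centering
\begin{tabular}{@{}l|p{6.1cm}p{5.6cm}@{}}
\toprule
 & \textbf{Shachnai et al.~\cite{ssw}} & \textbf{This paper}\\
\midrule
Reduction to & scheduling jobs whose allowed shapes depend on the job and its start time & finding a walk in a graph that does not depend on the voters' intervals\\[0.3em]
Structure used & nested shape sets, and a split of the schedule into two subproblems & one swap of two intervals\\[0.3em]
Algorithm & dynamic program over a job, two times and $2k$ machine counts & one Boolean matrix product per voter\\[0.3em]
Running time & $O(n^{1+k+3k^2}m^3)$ & $O(n^{1+k+3k^2}m^3)$\\
\bottomrule
\end{tabular}
\caption{The two proofs that $\PW$ is tractable under $k$-truncated rules.}
\label{tab:compare}
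\end{table}

First, we deal with the scores. If the ballots are counted from left to right, only $k$ running totals have to be remembered at any time. Hence, winning outcomes are walks in a graph of polynomial size.

Second, we deal with the intervals. The nodes of the walk must be matched to the voters. Whatever the walk is, the voter whose interval ends first may take the first node that is not to the left of her interval. We can therefore delete this voter and bypass that node in all walks at once. What remains is an instance of the same problem with one voter fewer.

\subsection{Related Work}

Possible winners were defined by Konczak and Lang~\cite{konczak} for preferences given as partial orders. Imber et al.~\cite{imber} connected the spatial version to scheduling. The closest work is~\cite{ssw}, which contains the only earlier proof of Theorem~\ref{thm:main} that we know of. From it we keep the partition of the line at midpoints of candidates (see also~\cite{imber}), the enumeration of the winning score, and the observation that the two sides of a position interact through only $k$ candidates. We do not revisit the results of~\cite{ssw} on shapes scheduling itself, on parameterized algorithms, or on weighted voters.

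The swap in Lemma~\ref{lem:eliminate} is the classical earliest-deadline exchange for matching points to intervals; see Glover~\cite{glover}. Baptiste~\cite{baptiste} used such an exchange to design a dynamic program for equal-length jobs, on which~\cite{ssw} builds. Our algorithm descends from his: the arcs present after $j$ eliminations play the role of his table entries for the first $j$ jobs. The difference is that we state the step as a reduction of the whole instance, so that no subproblems have to be defined or glued together. Replacing two consecutive arcs by one is familiar from Warshall's algorithm~\cite{warshall}. Paths that must be matched to arbitrary labels were studied by Brandt, Fischer and Holzer~\cite{brandt}, who showed that finding them is hard in general. The proof of Theorem~\ref{thm:main} below uses none of these results as a black box.

\section{Preliminaries}\label{sec:prel}

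\subsection{Partial Spatial Voting}

We write $[n]=\{1,\dots,n\}$. The set $C$ of candidates consists of points $c_1<\dots<c_m$ on the real line. A voter at position $T$ ranks the candidates by increasing distance from $T$. As in~\cite{ssw}, ties are resolved by an arbitrary fixed rule common to all voters, so the ranking is determined by $T$. There are $n$ voters, and voter $v_j$ comes with an interval $P_j=[\ell_j,u_j]$. A \emph{completion} selects a position $T_j\in P_j$ for every $j\in[n]$.

\subsection{Truncated Voting Rules}

A \emph{$k$-truncated} rule is given by integers $s(1)\ge\dots\ge s(k)>0$, which may depend on $m$ and may be arbitrarily large. A voter gives $s(r)$ points to the candidate she ranks in place $r\le k$, and no points to the others. Her \emph{ballot} is the vector, indexed by $C$, of the points she gives. The \emph{score} of a candidate is the total number of points it receives.

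\begin{definition}
A candidate $c^*$ is a \emph{possible winner} if there is a completion in which no score exceeds that of $c^*$. The problem $\PW$ is to decide this for a given $c^*$.
\end{definition}

The number of points that a candidate receives from any subset of the voters belongs to
\[
\Sigma=\Big\{\sum_{r=1}^k n_r\,s(r)\;:\; n_1,\dots,n_k\in\mathbb N_0,\ \sum_{r=1}^k n_r\le n\Big\}.
\]
We set $D=|\Sigma|$ and note that $D\le\binom{n+k}{k}=O(n^k)$. Throughout, $k$ is a constant, and running times count arithmetic operations and comparisons at unit cost.

\section{$\PW$ with $k$-Truncated Voting Rules}\label{sec:main}

We first define a problem about walks in graphs. We then reduce $\PW$ to it, and finally solve it by eliminating one interval at a time.

\subsection{The Interval Walk Problem}

A \emph{leveled graph} is a directed graph with a designated source and sink, in which each node $x$ has an integer \emph{level} $\lambda(x)$ and no arc leads to a lower level.

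\begin{definition}
Let $G$ be a leveled graph, and let $I_j=[a_j,b_j]$, $j\in[n]$, be intervals lying strictly between the levels of the source and the sink. A walk $x_0,x_1,\dots,x_{n+1}$ from the source to the sink \emph{fits} $I_1,\dots,I_n$ if there is a permutation $\pi$ of $[n]$ with $\lambda(x_{\pi(j)})\in I_j$ for every $j$. The \emph{interval walk problem} asks whether such a walk exists.
\end{definition}

Thus the inner nodes of the walk are matched one-to-one to the intervals. For $n=0$, a fitting walk is just an arc from the source to the sink.

\subsection{Reduction from $\PW$ to the Interval Walk Problem}

We begin by replacing the line with finitely many cells.

\begin{lemma}\label{lem:cells}
The line can be partitioned into $q\le 2km+1$ intervals, called \emph{cells} and numbered $1,\dots,q$ from left to right, such that
\begin{enumerate}
\item[(i)] all positions in a cell $t$ yield the same ballot $f_t$, and
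\item[(ii)] for each candidate $c$, the cells $t$ with $f_t(c)>0$ form a nonempty set of consecutive cells.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a position $T$ and a candidate $c_i$. A candidate lying strictly between two others is strictly closer to $T$ than at least one of them. Hence $c_i$ and the candidates ranked above it form a block of consecutive candidates, with $c_i$ at one end. It follows that $c_i$ is among the top $r$ exactly when neither $c_{i-r}$ nor $c_{i+r}$ is ranked above it, where a candidate that does not exist imposes no condition. So the positions at which $c_i$ is among the top $r$ form an interval with endpoints
\[
\frac{c_{i-r}+c_i}{2}\qquad\text{and}\qquad\frac{c_i+c_{i+r}}{2},
\]
read as $-\infty$ and $+\infty$, respectively, if the other candidate does not exist. This interval contains the point $c_i$, and tie breaking affects only whether it contains its endpoints.

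Take as cells the at most $km$ midpoints $(c_i+c_{i+r})/2$ with $r\in[k]$, each on its own, and the open intervals into which they cut the line. For $r\le k$, each of the intervals above is a union of cells. This proves (i), and the case $r=k$ proves (ii).
\end{proof}

For each voter $v_j$, let $a_j$ and $b_j$ be the cells containing $\ell_j$ and $u_j$, and set $I_j=[a_j,b_j]$. She can be placed in cell $t$ exactly when $t\in I_j$. Let $W_t=\{c:f_t(c)>0\}$ be the set of the $k$ candidates who receive points from cell $t$, and let $e(c)$ be the last cell $t$ with $c\in W_t$. We also set $W_0=W_{q+1}=\emptyset$.

For each $M\in\Sigma$, which is a guess for the score of $c^*$, we define a leveled graph $G_M$. Its nodes are the pairs $(t,z)$ with $t\in\{0,\dots,q+1\}$ and $z\in\Sigma^C$ such that
\[
z(c)\le M\ \text{ for } c\in W_t\qquad\text{and}\qquad z(c)=0\ \text{ for } c\notin W_t .
\]
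The level of $(t,z)$ is $t$. The source is $(0,\mathbf 0)$ and the sink is $(q+1,\mathbf 0)$. There is an arc from $(t,z)$ to $(t',z')$ if $t\le t'$ and
\begin{enumerate}
\item[(A1)] $z'(c)=z(c)+f_{t'}(c)$ for every $c\in W_{t'}$, and
\item[(A2)] if $t\le e(c^*)<t'$, then $z(c^*)=M$.
\end{enumerate}

Intuitively, a walk counts the ballots from left to right. Visiting $(t,z)$ means that a ballot from cell $t$ has just been counted, and that $z$ holds the running totals of the candidates in $W_t$. For example, the ballots $(2,1,0)$, $(1,2,0)$, $(0,1,2)$ produce the vectors $(2,1,0)$, $(3,3,0)$, $(0,4,2)$. The total of $c_1$ is forgotten in the last step, when it can no longer change.

\begin{lemma}\label{lem:reduction}
Candidate $c^*$ is a possible winner if and only if, for some $M\in\Sigma$, the graph $G_M$ has a walk that fits $I_1,\dots,I_n$.
\end{lemma}

\begin{proof}
Consider any cells $t_1\le\dots\le t_n$, and put $t_0=0$ and $t_{n+1}=q+1$. For $0\le h\le n$ let $F_h=f_{t_1}+\dots+f_{t_h}$. We claim that $G_M$ has a walk with levels $t_0,\dots,t_{n+1}$ if and only if
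\begin{equation}\label{eq:win}
F_n(c)\le M\ \text{ for all } c\in C,\qquad\text{and}\qquad F_n(c^*)=M .
\end{equation}
The lemma follows from this claim. Indeed, the sequences $t_1\le\dots\le t_n$ that can be matched one-to-one to $I_1,\dots,I_n$ are exactly the sorted lists of the voters' cells in the completions. For such a list $F_n$ is the vector of scores, so $c^*$ wins exactly when \eqref{eq:win} holds for some $M\in\Sigma$.

We now prove the claim. By (A1), the only possible walk consists of the pairs $(t_h,z_h)$, where $z_0=\mathbf 0$ and
\[
z_h(c)=\begin{cases} z_{h-1}(c)+f_{t_h}(c) & \text{if } c\in W_{t_h},\\ 0&\text{otherwise.}\end{cases}
\]
Fix a candidate $c$, and let $h_c\le n$ be the last index $h$ with $t_h\le e(c)$. For $h\le h_c$ we have $z_h(c)=F_h(c)$: both are zero until $c$ first receives points, and by Lemma~\ref{lem:cells}(ii) both grow by $f_{t_h}(c)$ in every step from then up to $h_c$. After $h_c$, candidate $c$ receives no points and $z_h(c)=0$. Hence all values $z_h(c)$ lie in $\Sigma$, and the largest of them is $z_{h_c}(c)=F_n(c)$.

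Consequently, all pairs $(t_h,z_h)$ are nodes of $G_M$ exactly when $F_n(c)\le M$ for all $c$. Condition (A2) concerns only the step from index $h_{c^*}$ to the next one, where it says that $F_n(c^*)=M$. This proves the claim.
\end{proof}

\subsection{An Algorithm for the Interval Walk Problem}

Let $G$ be a leveled graph, and let $I=[a,b]$ be one of the given intervals. We call an arc $x\to y$ \emph{crossing} if $\lambda(x)<a\le\lambda(y)$. Since levels never decrease, every walk from the source to the sink has exactly one crossing arc.

\begin{definition}
The graph $G/I$ is obtained from $G$ by deleting all crossing arcs, and then adding a \emph{shortcut} $x\to y$ for every walk $x\to w\to y$ of $G$ with $\lambda(x)<a\le\lambda(w)\le b$.
\end{definition}

Every shortcut is itself crossing. Thus $G/I$ is again a leveled graph, its crossing arcs are exactly the shortcuts, and its other arcs are the non-crossing arcs of $G$. The next lemma is the core of the algorithm.

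\begin{lemma}\label{lem:eliminate}
Suppose that $b_1\le b_j$ for all $j\in[n]$. Then $G$ has a walk that fits $I_1,\dots,I_n$ if and only if $G/I_1$ has a walk that fits $I_2,\dots,I_n$.
\end{lemma}

\begin{proof}
Take a walk in $G/I_1$ that fits $I_2,\dots,I_n$. Exactly one of its arcs is a shortcut. Expand this arc into a walk $x\to w\to y$ of $G$ with $\lambda(w)\in I_1$, and match $w$ to $I_1$. The result is a walk in $G$ that fits $I_1,\dots,I_n$.

Conversely, let $x_0,\dots,x_{n+1}$ be a walk in $G$ that fits $I_1,\dots,I_n$ via $\pi$. Let $x_h$ be its first node of level at least $a_1$. Then $1\le h\le\pi(1)$, so $h=\pi(j)$ for some $j\in[n]$, and
\[
\max\{a_1,a_j\}\;\le\;\lambda(x_h)\;\le\;\lambda(x_{\pi(1)})\;\le\;b_1\;\le\;b_j .
\]
Both levels therefore lie in $I_1\cap I_j$. After swapping $\pi(1)$ and $\pi(j)$, we may assume that $x_h$ is matched to $I_1$. Now $x_{h-1}\to x_{h+1}$ is a shortcut, and $x_{h-1}\to x_h$ is the only crossing arc of the walk. Hence, omitting $x_h$ leaves a walk in $G/I_1$ that fits $I_2,\dots,I_n$.
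\end{proof}

Combining Lemmas~\ref{lem:reduction} and~\ref{lem:eliminate}, we obtain the theorem of~\cite{ssw}.

\begin{theorem}\label{thm:main}
For every $k$-truncated voting rule with constant $k$, the problem $\PW$ can be solved in time $O(n\,m^3D^{3k+1})$, and hence in time $O(n^{1+k+3k^2}m^3)$.
\end{theorem}

\begin{proof}
Number the voters so that $b_1\le\dots\le b_n$. For each $M\in\Sigma$, compute the graph
\[
\big(\cdots\big((G_M/I_1)/I_2\big)\cdots\big)/I_n ,
\]
and accept if one of these graphs has an arc from the source to the sink. By $n$ applications of Lemma~\ref{lem:eliminate}, this arc is present exactly when $G_M$ has a walk that fits $I_1,\dots,I_n$. By Lemma~\ref{lem:reduction}, the algorithm is correct.

It remains to bound the running time. Finding the cells and their ballots, and finding and bucket sorting the intervals $I_j$, takes time $O(m^2+nm)$. The set $\Sigma$ is listed in time $O(nD)$, by starting from $\{0\}$ and merging the current sorted list with its $k$ shifts by $s(1),\dots,s(k)$, $n$ times. A node of $G_M$ is specified by a level and at most $k$ elements of $\Sigma$. So there are $N=O(mD^k)$ nodes, and the adjacency matrix can be built in time $O(N^2)$. Each elimination takes time $O(N^3)$, by inspecting all triples $x,w,y$. With $n$ eliminations for each of the $D$ values of $M$, the total is $O(DnN^3)=O(n\,m^3D^{3k+1})$. Finally, $D=O(n^k)$.
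\end{proof}

We note two sharper bounds that come at no extra cost. First, $D\le n\,s(1)+1$. Hence, if the entries $s(r)$ are bounded by a constant, as for $k$-truncated Borda, the running time is $O(n^{3k+2}m^3)$. Second, the shortcuts are the nonzero entries of a single Boolean product of two submatrices of the adjacency matrix: the arcs from levels below $a$ to levels in $I$, and the arcs leaving levels in $I$. If $N\times N$ matrices can be multiplied in time $O(N^\omega)$, the algorithm therefore runs in time $O(n\,m^\omega D^{\omega k+1})$. Strassen's algorithm~\cite{strassen} allows $\omega=\log_2 7<2.81$.

\section{Conclusion}

We showed that the tractability of $\PW$ under truncated rules follows from two elementary facts: ballots can be counted from left to right with $k$ running totals, and the voter whose interval ends first can be absorbed into the resulting graph. The elimination step holds for every leveled graph, and the truncation serves only to keep $G_M$ small. For rules such as Borda the graph has exponential size, so our argument leaves their complexity undecided. It would also be interesting to know whether $\PW$ is fixed-parameter tractable in $k$.

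\begin{thebibliography}{9}

\bibitem{baptiste}
P.~Baptiste.
\newblock Scheduling equal-length jobs on identical parallel machines.
\newblock {\em Discrete Applied Mathematics}, 103(1--3):21--32, 2000.

\bibitem{brandt}
F.~Brandt, F.~Fischer, and M.~Holzer.
\newblock On iterated dominance, matrix elimination, and matched paths.
\newblock In {\em STACS}, 2010. arXiv:1001.0529.

\bibitem{glover}
F.~Glover.
\newblock Maximum matching in a convex bipartite graph.
\newblock {\em Naval Research Logistics Quarterly}, 14:313--316, 1967.

\bibitem{imber}
A.~Imber, J.~Israel, M.~Brill, H.~Shachnai, and B.~Kimelfeld.
\newblock Spatial voting with incomplete voter information.
\newblock In {\em AAAI}, pages 9790--9797, 2024.

\bibitem{konczak}
K.~Konczak and J.~Lang.
\newblock Voting procedures with incomplete preferences.
\newblock In {\em IJCAI-05 Multidisciplinary Workshop on Advances in Preference Handling}, 2005.

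\bibitem{ssw}
H.~Shachnai, R.~Shavitt, and A.~Wiese.
\newblock Finding possible winners in spatial voting with incomplete information.
\newblock In {\em IJCAI}, pages 4048--4056, 2025. Full version: arXiv:2505.12451.

\bibitem{strassen}
V.~Strassen.
\newblock Gaussian elimination is not optimal.
\newblock {\em Numerische Mathematik}, 13:354--356, 1969.

\bibitem{warshall}
S.~Warshall.
\newblock A theorem on Boolean matrices.
\newblock {\em Journal of the ACM}, 9(1):11--12, 1962.

\end{thebibliography}

\end{document}
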